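\documentclass[leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\kl}{\mathfrak k}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trn}{\operatorname{tr}_n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rv}{\rho^\vee}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[Small critical values of the commutator norm]{Small critical values of the commutator norm:\\ principal subalgebras and special Lagrangian cones}
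\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B20, 53C38; Secondary 15A45, 49Q15, 53C35}
\keywords{B\"ottcher--Wenzel inequality, twisted idempotent, principal subalgebra, special Lagrangian cone, quantum minimal surface}

\begin{abstract}
The B\"ottcher--Wenzel inequality gives the largest critical value of $\kappa(x,y)=\norm{[x,y]}^2/(\norm x^2\norm y^2)$ on complex $n\times n$ matrices. It is shown that the smallest nonzero ones are governed by calibrated geometry. Irreducible critical points with $0<\kappa=O(n^{-3})$ subconverge, in trace and in operator norm, to the link of a special Lagrangian cone in $\C^3$, and $n^3\kappa$ tends to twelve times the square of the density of the cone. If the cone is a plane of multiplicity one, the critical points eventually lie in principal three-dimensional subalgebras. Consequently, for all but finitely many complex simple Lie algebras, the least nonzero critical value is attained exactly on principal subalgebras. This answers a question of Fox for these algebras. The proofs rest on an inequality that extends Dynkin's bound for the characteristic of an $\sll(2,\C)$-triple to every critical point, and on a monotonicity formula for matrices. A second question of Fox is also answered: the maximal complex sectional curvature of a symmetric space of compact type equals its maximal sectional curvature.
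\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
Let $\g$ be a complex simple Lie algebra with compact conjugation $\tau$, and let $(\,,)$ be the invariant bilinear form for which long roots have squared length $2$. Put $x^*=-\tau x$, $\ip{x,y}=(x,y^*)$, $\norm x^2=\ip{x,x}$, and
\[
\kappa(x,y)=\frac{\norm{[x,y]}^2}{\norm x^2\norm y^2},\qquad x,y\in\g\setminus\{0\}.
\]
For $\sll(n,\C)$ the norm is the Frobenius norm, and $\kappa\le2$ is the B\"ottcher--Wenzel inequality \cite{BW}. Fox \cite{Fox} proved that $\kappa\leq 2$ for every $\g$ and began the study of the other critical points. (His quotient is $\kappa$ divided by twice the dual Coxeter number.) Orthogonal pairs in a $\tau$-stable subalgebra $\sll(2,\C)$ of Dynkin index $j$ are critical, with $\kappa=2/j$. The least of these values is $\norm{\rv}^{-2}$, where $\rv$ is half the sum of the positive coroots, and it belongs to the principal subalgebra.

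On the compact real form these are the only nonzero critical values \cite[Remark 6.3]{Fox}. On $\g$ there are other critical points. Fox asked whether the principal value remains the least, and whether the Morse index at the least value is the smallest possible \cite[Remark 6.11]{Fox}.

\begin{theorem}\label{thm:A}
For all but finitely many complex simple Lie algebras $\g$, every critical point $(x,y)$ of $\kappa$ with $[x,y]\ne0$ satisfies
\begin{equation}\label{eq:main}
\kappa(x,y)\ge\norm{\rv}^{-2},
\end{equation}
with equality if and only if $x$ and $y$ lie in a $\tau$-stable principal three-dimensional subalgebra. For every $\g$, \eqref{eq:main} holds with its right side multiplied by $81/128$.
\end{theorem}

For $\sll(n,\C)$ the bound is $12/(n^3-n)$. At a principal subalgebra the Morse index in Fox's question is $3\dim\g-3$, which is the smallest possible \cite[Theorem 6.7 and Lemma 6.9]{Fox}. So both parts of the question have an affirmative answer, apart from finitely many $\g$. The proof does not determine the excluded algebras. In particular \eqref{eq:main} is not proved here for the exceptional types or in small rank, although I know of no counterexample.

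Theorem \ref{thm:A} is deduced from a description of all critical points with small critical value. Call a nonzero $z\in\g^3$ a \emph{critical triple} if
\begin{equation}\label{eq:triple}
[z_2,z_3]=iz_1^*,\qquad [z_3,z_1]=iz_2^*,\qquad [z_1,z_2]=iz_3^*.
\end{equation}
These are the $\tau$-twisted idempotents of \cite{Fox} multiplied by $2i$. Up to rescaling, the critical points of $\kappa$ with nonzero value are the pairs $(z_1,z_2)$; write $\kappa(z)=\kappa(z_1,z_2)$. A critical triple is \emph{principal} if it spans a principal three-dimensional subalgebra. A critical triple in $\sll(n,\C)$ is \emph{irreducible} if it preserves no proper nonzero subspace of $\C^n$.

A \emph{special Lagrangian cone} means here a cone in $\C^3$ that is calibrated by $\re(dz_1\wedge dz_2\wedge dz_3)$ \cite{HL} and whose link is a nonzero integral $2$-cycle $\Lambda$ in $S^5$. The link may be singular or disconnected and may have multiplicity. The \emph{density} of the cone is $\Theta=\mathbf M(\Lambda)/4\pi$, where $\mathbf M$ denotes mass.

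\begin{theorem}\label{thm:B}
For $n$ in an infinite set, let $z^{(n)}$ be an irreducible critical triple in $\sll(n,\C)$, and suppose that $n^3\kappa(z^{(n)})$ is bounded. Then there is a special Lagrangian cone, with link $\Lambda$ and density $\Theta$, such that along a subsequence
\[
n^3\kappa(z^{(n)})\to12\,\Theta^2,
\]
and, for every polynomial $h$ in three noncommuting variables and their adjoints,
\[
\frac1n\tr h\Big(\frac{2\Theta}{n}z^{(n)}\Big)\to\frac1{4\pi\Theta}\int h\,d\norm\Lambda,\qquad
\Big\|h\Big(\frac{2\Theta}{n}z^{(n)}\Big)\Big\|_{\op}\to\max_{\operatorname{supp}\Lambda}|h|.
\]
\end{theorem}

\begin{example}
Principal triples converge to a plane, with $\Theta=1$. The clock and shift matrices, which are unitary and satisfy $UV=e^{2\pi i/n}VU$, form an irreducible critical point with $\kappa=4n^{-1}\sin^2(\pi/n)$. Here $n^3\kappa\to4\pi^2$, and the limit is the Harvey--Lawson cone over a flat torus, of density $\pi/\sqrt3$.
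\end{example}

Let $\Theta_*$ be the infimum of the densities of special Lagrangian cones other than planes of multiplicity one. By Allard's theorem, $\Theta_*>1$. The matrix problem inherits this gap.

\begin{theorem}\label{thm:C}
For each $\delta>0$ and all sufficiently large $n$, every irreducible critical triple in $\sll(n,\C)$ with $n^3\kappa\le12\,\Theta_*^2-\delta$ is principal.
\end{theorem}

Dynkin showed that the simple roots take values at most $2$ on the dominant neutral element of an $\sll(2,\C)$-triple \cite[Section 3.5]{CM}. The a priori bound needed for Theorem \ref{thm:B} is an extension of this fact that holds in every type.

\begin{theorem}\label{thm:D}
Let $z$ be a critical triple in $\g$, let $u\in\C^3$ be a unit vector, and let $a$ be the Hermitian part of $\sum u_bz_b$. Choose simple roots $\alpha_i$ for which $a$ is dominant. Then $0\le\alpha_i(a)\le1$ for all $i$.
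\end{theorem}

The last result is independent of the others. It answers the question posed at the end of \cite[Section 5.4]{Fox}.

\begin{theorem}\label{thm:E}
On a Riemannian symmetric space of compact type, the complex sectional curvature attains its maximum on the complexification of a real plane.
\end{theorem}

Arnlind, Hoppe, and Kontsevich \cite[Section 6]{AHK} conjectured that the critical values of $n\sum\norm{[X_k,X_l]}^2$, for Hermitian matrices with $\sum X_k^2=1$, approximate multiples of squared areas of minimal surfaces. They also conjectured that certain first order matrix equations approximate calibrated surfaces. Theorem \ref{thm:B} establishes a statement of this kind for \eqref{eq:triple}, where the sphere is not imposed but appears in the limit; it does not settle their conjectures as formulated. Particular solutions of \eqref{eq:triple} occur as vacua of matrix models \cite{SZ}. Ioos, Kazhdan, and Polterovich \cite{IKP} proved a stability theorem for irreducible representations of $\mathfrak{su}(2)$, assuming that the relations hold up to $O(1/n)$ in operator norm. The hypothesis of Theorem \ref{thm:C} bounds only a trace.

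The main tool is inequality \eqref{eq:key}, which bounds the gaps in the spectrum of a Hermitian element in terms of its Laplacian. Applied to a linear function of $z$, it gives Theorem \ref{thm:D}. Applied to the squared distance from a point, together with a monotonicity formula, it shows that no part of the joint spectrum is invisible to the trace. Applied to a heat kernel, it gives Theorem \ref{thm:C}.

Several steps adapt known ideas. Monotonicity followed by a lower density bound is the usual route from a gauge theory to a minimal submanifold, as in \cite{PS}. Integrality is detected by the index of almost commuting matrices used in \cite{HaL}. The rigidity argument is modeled on the heat kernel proof of the volume gap for minimal submanifolds of spheres \cite{CLY}. Theorem \ref{thm:E} uses the two-sided Hessian bound of \cite{Fox}.

Section \ref{sec:prelim} records the identities satisfied by a critical triple, and Section \ref{sec:dynkin} proves \eqref{eq:key} and Theorem \ref{thm:D}. Section \ref{sec:limit} proves Theorem \ref{thm:B}, Section \ref{sec:rigid} proves Theorems \ref{thm:C} and \ref{thm:A}, and Section \ref{sec:sym} treats symmetric spaces.

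\section{Preliminaries}\label{sec:prelim}
The critical point equations of $\kappa$ are
\begin{equation}\label{eq:EL}
[y^*,[y,x]]=\kappa\norm y^2x,\qquad [x^*,[x,y]]=\kappa\norm x^2y.
\end{equation}
If $\kappa\neq0$ and $x,y$ are scaled to have squared norm $1/\kappa$, these say that $(x,y,i[x,y]^*)$ is a critical triple. Conversely, by invariance of $(\,,)$, the components of a critical triple are orthogonal and have a common squared norm $c(z)=1/\kappa(z)$. The group $SU(3)$, acting on the index of $z_b$, preserves \eqref{eq:triple}. See \cite[Lemmas 4.5, 6.1, and 6.9]{Fox}.

Identify $\C^3$ with $\R^6$ and write $z_b=X_b+iX_{b+3}$ with $X_k^*=X_k$. For $v\in\R^6$ put
\[
X_v=\sum_kv_kX_k,\qquad F_{kl}=-i[X_k,X_l],\qquad \Delta=\sum_k\ad(X_k)^2.
\]
Thus $X$ and $F$ are a vector and a bivector in $\R^6$ with Hermitian coefficients, and $\Delta$ is self-adjoint and nonnegative. Define real linear maps $T:\Lambda^2\R^6\to\R^6$ and $T_0:\Lambda^2\R^6\to\R$ by
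\[
T(u\wedge v)=\overline{u\times v},\qquad T_0(u\wedge v)=\im\sum_b\bar u_bv_b,
\]
where $\times$ is the complex bilinear cross product. The Lagrange identity gives
\begin{equation}\label{eq:lagrange}
|T(u\wedge v)|^2+T_0(u\wedge v)^2=|u\wedge v|^2.
\end{equation}

\begin{lemma}\label{lem:identities}
A critical triple satisfies $X=TF$, $T_0F=0$, and
\begin{equation}\label{eq:laplace}
\Delta=\sum_b\ad(z_b^*)\ad(z_b),\qquad \Delta X_k=2X_k,\qquad \sum_{k<l}\norm{F_{kl}}^2=\sum_k\norm{X_k}^2=3c(z).
\end{equation}
\end{lemma}
\begin{proof}
The equation $X=TF$ restates \eqref{eq:triple}. By the Jacobi identity $\sum[z_b,z_b^*]=0$. This is $T_0F=0$, and it gives the formula for $\Delta$. Hence
\[
\Delta z_1=-i[z_2^*,z_3^*]+i[z_3^*,z_2^*]=2i[z_2,z_3]^*=2z_1,
\]
and likewise for $z_2$, $z_3$, and the adjoints. The last identity follows by pairing $\Delta X_k$ with $X_k$ and summing.
\end{proof}

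The following results of geometric measure theory are used.
\begin{enumerate}
\item[(G1)] For a finite measure $\nu$ on $\R^6$, the set of $p$ with $\limsup_{s\to0}s^{-2}\nu(B_s(p))>0$ is $\sigma$-finite for $\mathcal H^2$ \cite[2.10.19]{Fed}.
\item[(G2)] A compactly supported normal $2$-current concentrated on a Borel set that is $\sigma$-finite for $\mathcal H^2$ is rectifiable, with real multiplicities \cite[Theorem 8.7]{AK}.
\item[(G3)] An integral $2$-cycle of mass $M$ in $\R^6$ bounds a current of mass at most $CM^{3/2}$ \cite[4.2.10]{Fed}.
\item[(G4)] There is $\epsilon>0$ such that a nonzero stationary integral $3$-dimensional cone in $\R^6$ of density less than $1+\epsilon$ is a plane of multiplicity one \cite[Section 8]{All}.
\end{enumerate}

\section{Dynkin's bound for critical triples}\label{sec:dynkin}
Let $a$ be a Hermitian element of $\g$. Choose a $\tau$-stable Cartan subalgebra containing $a$, and positive roots for which $a$ is dominant. Let $\varpi_i$ be the fundamental coweights, and let $E_\alpha$ be unit root vectors with $E_{-\alpha}=E_\alpha^*$. Let $X_\alpha\in\C^6$ be the coefficient of $E_\alpha$ in $X$, and put $w_\alpha=|X_\alpha|^2$.

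\begin{lemma}\label{lem:key}
For dominant $\lambda$,
\begin{equation}\label{eq:two}
(\lambda,\Delta a)=2\sum_{\alpha>0}\alpha(\lambda)\alpha(a)w_\alpha,\qquad |(\lambda,X)|\le\sum_{\alpha>0}\alpha(\lambda)w_\alpha,
\end{equation}
where $(\lambda,X)$ is a vector in $\R^6$. Consequently
\begin{equation}\label{eq:key}
(\varpi_i,\Delta a)\ge2\alpha_i(a)\,|(\varpi_i,X)|.
\end{equation}
\end{lemma}
\begin{proof}
The identity is the expansion of $\sum_k\ip{[X_k,a],[X_k,\lambda]}$ in root vectors. Write $X_\alpha=p_\alpha+iq_\alpha$ with $p_\alpha,q_\alpha\in\R^6$. Since $(\lambda,[E_\alpha,E_{-\alpha}])=\alpha(\lambda)$ and $X=TF$,
\begin{equation}\label{eq:flux}
(\lambda,X)=2\sum_{\alpha>0}\alpha(\lambda)\,T(q_\alpha\wedge p_\alpha).
\end{equation}
By \eqref{eq:lagrange}, $2|T(q_\alpha\wedge p_\alpha)|\le w_\alpha$, which gives the inequality in \eqref{eq:two}. Finally, $\alpha(a)\ge\alpha_i(a)$ whenever $\alpha(\varpi_i)>0$, and \eqref{eq:key} follows.
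\end{proof}

For $\sll(n,\C)$, \eqref{eq:key} reads as follows. Let $B$ be a Hermitian matrix with eigenvalues $b_1\ge\dots\ge b_n$, and let $P$ project on the first $k$ vectors of a corresponding orthonormal eigenbasis. Then
\begin{equation}\label{eq:keymatrix}
\tr(P\Delta B)\ge2(b_k-b_{k+1})\,|\tr PX|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Here $a=X_v$ with $|v|=1$, and it can be assumed that $a\ne0$. The inverse Cartan matrix has positive entries, so $(\varpi_i,a)>0$. By \eqref{eq:laplace} and \eqref{eq:key},
\[
(\varpi_i,a)\ge\alpha_i(a)\,|(\varpi_i,X)|\ge\alpha_i(a)\,(\varpi_i,a).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:universal}
Every critical triple satisfies $c(z)\le\frac{128}{81}\norm{\rv}^2$.
\end{lemma}
\begin{proof}
Write $z_1=a+ib$ with $a,b$ Hermitian, and let $b_\alpha$ be the root coefficients of $b$. The first coordinate of $T(q\wedge p)$ involves only the second and third complex coordinates of $p$ and $q$. So \eqref{eq:flux} gives $\norm a^2\le\sum\alpha(a)(w_\alpha-|b_\alpha|^2)$. By Theorem \ref{thm:D}, $\alpha(\rv)\ge\max\{1,\alpha(a)\}$ for $\alpha>0$. Hence, by \eqref{eq:two},
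\begin{equation}\label{eq:refined}
\norm{\rv}\norm a\ge(\rv,a)=\sum_{\alpha>0}\alpha(\rv)\alpha(a)w_\alpha\ge\norm a^2+\sum_{\alpha>0}\alpha(a)^2|b_\alpha|^2=\norm a^2+\tfrac18\norm{[z_1,z_1^*]}^2.
\end{equation}
By the $SU(3)$ symmetry, $z_1$ can be replaced by $z_u=\sum u_bz_b$ for any $u\in S^5$. Write $c=c(z)$. The average of $\norm a^2$ over $u$ is $c/2$. By \eqref{eq:laplace}, the average of $\norm{[z_u,z_u^*]}^2$ is
\[
\frac1{12}\Big(\Big\|\sum_b[z_b,z_b^*]\Big\|^2+\sum_{b,d}\norm{[z_b,z_d^*]}^2\Big)=\frac1{12}\sum_d\ip{\Delta z_d^*,z_d^*}=\frac c2.
\]
Averaging \eqref{eq:refined} therefore gives $\norm{\rv}\sqrt{c/2}\ge9c/16$.
\end{proof}

\section{The classical limit and the proof of Theorem \ref{thm:B}}\label{sec:limit}
\subsection{The joint spectrum}
Fix a sequence as in Theorem \ref{thm:B}, and omit the index $n$ where possible. Put $\ell=(n-1)/2$ and
\[
x=X/\ell,\qquad f=F/\ell,\qquad |x|^2=\sum_kx_k^2,\qquad |f|^2=\sum_{k<l}f_{kl}^2.
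\]
Let $\trn=n^{-1}\tr$ and $\norm B_2^2=\trn B^*B$. Constants $C$ do not depend on $n$. A trace-free Hermitian matrix whose consecutive eigenvalues differ by at most $1$ has operator norm at most $\ell$. So Theorem \ref{thm:D} and Lemma \ref{lem:identities} give
\begin{equation}\label{eq:basic}
\norm{x_v}_\op\le|v|,\qquad [x_k,x_l]=\frac i\ell f_{kl},\qquad |x|^2\le C|f|^2,\qquad \trn|f|^2=\trn|x|^2=\frac{3c(z)}{n\ell^2}\le6.
\end{equation}
In particular $\norm{F_{kl}}\le Cn^{3/2}$. By the Leibniz rule, $\Delta F_{kl}=4F_{kl}+2i\sum_m[F_{mk},F_{ml}]$. Pairing with $F_{kl}$ gives $\sum_m\norm{[X_m,F_{kl}]}^2\le Cn^{9/2}$. Therefore
\begin{equation}\label{eq:comm}
\norm{[x_k,x_l]}_\op\le Cn^{-1/2},\qquad \norm{[x_m,f_{kl}]}_2\le Cn^{-1/4}.
\end{equation}

Fix a free ultrafilter on the index set. Limits in $n$ are taken along it, and ``almost all $n$'' refers to it. Let $\mathcal A$ be the $C^*$-algebra of bounded sequences of $n\times n$ matrices modulo those whose operator norms tend to $0$. The $x_k$ commute in $\mathcal A$, and with the identity they generate $C(\Sigma)$, where $\Sigma$ is their joint spectrum. By \eqref{eq:basic}, $\Sigma$ lies in the closed unit ball of $\R^6$. For $h\in C(\Sigma)$ represented by matrices $h_n$, define
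\[
\int h\,d\mu=\lim\trn h_n,\qquad \int h\,d\nu=\lim\trn(h_n|f|^2),\qquad \int h\,\xi\,d\mu=\lim\trn(h_nf).
\]
Here $\mu$ is a probability measure and $\nu$ is a finite positive measure. The bivector field $\xi\in L^2(\mu)$ exists by the Cauchy--Schwarz inequality. Moreover
\begin{equation}\label{eq:measures}
T\xi(p)=p\quad\mu\text{-a.e.},\qquad |\xi|^2\mu\le\nu,\qquad \nu(\Sigma)=\int|p|^2d\mu=\lim\frac{12}{n^3\kappa}>0.
\end{equation}
The inequality follows from $\lim\trn(g_n|f-h_n|^2)\ge0$, for continuous $g\ge0$ and continuous bivector fields $h$, on letting $h\to\xi$ in $L^2(\mu)$.

\begin{lemma}\label{lem:localize}
For $p\in\Sigma$ there are points $p_n\to p$ such that the least eigenvalue of $|x-p_n|^2$ is at most $Cn^{-1/3}$.
\end{lemma}
\begin{proof}
For a unit vector $\psi\in\C^n$, let $m(\psi)=\ip{x\psi,\psi}\in\R^6$ and $V(\psi)=\sum_k\norm{(x_k-m_k(\psi))\psi}^2$. Let $\psi$ minimize $\Phi=2V+|m-p|^2$, and put $p_n=m(\psi)$. Since $\Phi(\psi')\le2\ip{|x-p|^2\psi',\psi'}$ and $p\in\Sigma$, the minimum tends to $0$. So $p_n\to p$.

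With $H=2|x|^2-2x_{p+p_n}$,
\[
\Phi(\psi')=\ip{H\psi',\psi'}-|m(\psi')-p_n|^2+\text{const}.
\]
The first order condition is $H\psi=\lambda\psi$. The second order condition in the direction $\eta=(x_k-m_k(\psi))\psi$ gives
\[
4\norm\eta^4\le\ip{(H-\lambda)\eta,\eta}=\ip{[H,x_k]\psi,\eta}\le Cn^{-1/2}\norm\eta.
\]
Hence $V(\psi)\le Cn^{-1/3}$.
\end{proof}

\subsection{Monotonicity and the lower density bound}
For $p\in\R^6$ and $s>0$ put
\[
y=x-p,\qquad A=|y|^2,\qquad G=(A+s^2)^{-1},\qquad \theta_p(s)=s^2\trn(G^2|f|^2).
\]
Write $x\cdot y=\sum x_ky_k$. By \eqref{eq:laplace} and the Leibniz rule,
\begin{equation}\label{eq:deltaA}
\Delta A=4\,x\cdot y-4|f|^2.
\end{equation}

\begin{lemma}\label{lem:monotone}
For each $r>0$ there is $C$ such that, if $r\le|p|\le2$, then $e^{C\sqrt s}(1+\theta_p(s))$ is nondecreasing for $n^{-1/30}\le s\le1$.
\end{lemma}
\begin{proof}
Let $B_k=\sum_l(y_lf_{kl}+f_{kl}y_l)$, so that $[X_k,A]=iB_k$ and $[X_k,G]=-iGB_kG$. Pairing \eqref{eq:deltaA} with $G^2$ gives
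\begin{equation}\label{eq:stationary}
\trn(G^2|f|^2)-\trn(G^2x\cdot y)=\tfrac12\sum_k\trn(G^2B_kGB_k).
\end{equation}
Consider the normalized trace of a word with three factors $G$, two factors $y$, and two factors $f$. By \eqref{eq:comm}, H\"older's inequality, and $[G,B]=-G[A,B]G$, exchanging two adjacent factors that are not both $f$ changes it by at most $Cs^{-8}n^{-1/4}$. The identity
\[
\sum_k\Big(\sum_ly_lf_{kl}\Big)^2+\sum_{k<l<m}(y_kf_{lm}+y_lf_{mk}+y_mf_{kl})^2=|y|^2|f|^2
\]
holds up to such exchanges, because it is an identity of symmetric bilinear forms in $f$. Each term of the second sum can be reordered to the form $D^*D$, and $\trn(G^3D^*D)\ge0$. So the right side of \eqref{eq:stationary} is at most $2\trn(G^3A|f|^2)+Cs^{-8}n^{-1/4}$.

Write $\theta=\theta_p$. Since $s^{-7}n^{-1/4}\le1$, it follows that
\[
\theta'(s)=2s\big(2\trn(G^3A|f|^2)-\trn(G^2|f|^2)\big)\ge-2s\trn(G^2x\cdot y)-C.
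\]
Put $g=\trn G^2$. Then $\trn(G^2|x|^2)\le C\theta/s^2$ and $\trn(G^2A)\le\trn G\le g^{1/2}$. From $r^2\le2|x|^2+2A$ there follows $r^2g\le C\theta/s^2+2g^{1/2}$, so $g\le C(1+\theta)/s^2$. By the Cauchy--Schwarz inequality,
\[
s\trn(G^2x\cdot y)\le C\theta^{1/2}g^{1/4}\le Cs^{-1/2}(1+\theta).
\]
Hence $\theta'\ge-Cs^{-1/2}(1+\theta)$.
\end{proof}

\begin{lemma}\label{lem:density}
If $0\ne p\in\Sigma$, then $\limsup_{s\to0}s^{-2}\nu(B_s(p))>0$.
\end{lemma}
\begin{proof}
Take $p_n$ from Lemma \ref{lem:localize}, and form $y,A,G,\theta$ with center $p_n$. If the claim fails, then
\[
\lim_n\theta(S)=\int\frac{S^2\,d\nu(q)}{(|q-p|^2+S^2)^2}\to0\qquad\text{as }S\to0.
\]
Let $\epsilon>0$ and $s_0=n^{-1/30}$. By Lemma \ref{lem:monotone} there is $S\le|p|/4$ such that, for almost all $n$, $\theta\le\epsilon$ on $[s_0,S]$. In what follows $C$ depends on $p$ but not on $\epsilon$.

Let $A_1\le\dots\le A_n$ be the eigenvalues of $A$, let $P_k$ project on the first $k$ eigenvectors, and put $s_k^2=A_k+s_0^2$. Suppose that $k<n$ and $s_k\le S$. Then $|\tr P_ky|\le kS$, so $|\tr P_kx|\ge k|p|/2$. This implies $k\le C\tr(P_k|x|^2)\le C\tr(P_k|f|^2)$. Apply \eqref{eq:keymatrix} to $-A$, and use \eqref{eq:deltaA} and the inequality $P_k\le4s_k^4(A+s_k^2)^{-2}$. The result is
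\[
(A_{k+1}-A_k)\,\ell k|p|\le4\tr P_k(|f|^2-x\cdot y)\le C\tr(P_k|f|^2)\le Cns_k^2\,\theta(s_k).
\]
Thus $s_{k+1}^2\le(1+C\epsilon/k)s_k^2$.

Fix $\epsilon$ with $C\epsilon\le1/30$. By Lemma \ref{lem:localize}, $s_1^2\le2n^{-1/15}$. Induction on $k$ now shows that, for almost all $n$,
\[
s_k^2\le2n^{-1/15}(en)^{1/30}\le S^2\qquad\text{for every }k\le n.
\]
So $\norm A_\op\to0$. This contradicts $\trn A\ge|p_n|^2$, which holds because $x$ is trace-free.
\end{proof}

\subsection{The limit current}
Let $\Gamma$ be the $2$-current $4\pi\xi\mu$ in $\R^6$.

\begin{lemma}\label{lem:current}
$\Gamma$ is a rectifiable cycle with real multiplicities. Its mass measure is $4\pi|p|\mu$, and its support contains $\Sigma\setminus\{0\}$. At $\norm\Gamma$-almost every $p$, the vector $p/|p|$ and an oriented orthonormal basis of the tangent plane form a unitary basis of $\C^3$ of determinant $1$.
\end{lemma}
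\begin{proof}
For a monomial $h$, the cyclic property of the trace gives
\[
0=\ell\trn[h(x),x_l]=i\sum_k\trn(h_kf_{kl}),
\]
where $h_k$ represents $\partial_kh$. Hence $\sum_k\partial_k(\xi_{kl}\mu)=0$, that is, $\partial\Gamma=0$. By Lemma \ref{lem:density} and (G1), $\Sigma$ is $\sigma$-finite for $\mathcal H^2$. By (G2), $\Gamma$ is rectifiable, so $\xi$ is decomposable $\mu$-almost everywhere.

Now \eqref{eq:lagrange} and \eqref{eq:measures} give $|p|^2\mu\le|\xi|^2\mu\le\nu$. The outer measures have the same total mass, so all three coincide. This gives the mass measure, and, with Lemma \ref{lem:density}, the statement about the support. Write $\xi=u\wedge v$ with $u,v$ orthogonal in $\R^6$. Since $|T\xi|=|\xi|$, \eqref{eq:lagrange} shows that $u$ and $v$ are Hermitian orthogonal. The vector $p=\overline{u\times v}$ is Hermitian orthogonal to both, and $\det(p,u,v)=|p|^2$.
\end{proof}

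\begin{lemma}\label{lem:integral}
The multiplicities of $\Gamma$ are integers.
\end{lemma}
\begin{proof}
Let $\Pi:\R^6\to\R^3$ be linear. The cycle $\Pi_\#\Gamma$ is the boundary of a compactly supported function $u$ of bounded variation. Off the null set $\Pi(\Sigma)$, this function is the solid angle integral
\[
u(q)=\int\frac{(\Pi p-q)\cdot{*}\Pi\xi(p)}{|\Pi p-q|^3}\,d\mu(p).
\]
Fix $q\notin\Pi(\Sigma)$. Put $y=\Pi x-q$, $A=|y|^2$, and $\phi={*}\Pi f$. With the Pauli matrices $\gamma_a$, let $D=\sum\gamma_a\otimes y_a$ and $E=\ell^{-1}\sum\gamma_a\otimes\phi_a$. Then $D^2=A-E$ and $\tr E^2=O(1/n)$. For almost all $n$, the matrices $A$ and $D^2$ are bounded below by a fixed positive constant. The signature of $D$ is then the even integer
\[
\tr D(D^2)^{-1/2}=\frac1\pi\int_0^\infty\tr D(D^2+\lambda)^{-1}\lambda^{-1/2}\,d\lambda.
\]
With $R=(A+\lambda)^{-1}$, write $(D^2+\lambda)^{-1}=R+RER+RE(D^2+\lambda)^{-1}ER$. The first term contributes $0$, since $\tr\gamma_a=0$. The last contributes $O(1/n)$. The middle term contributes
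\[
\frac{2n}{\pi\ell}\int_0^\infty\sum_a\trn(Ry_aR\,\phi_a)\,\lambda^{-1/2}\,d\lambda,
\]
which tends to $2u(q)$. So $u$ has integer values, and $\Pi_\#\Gamma$ has integer multiplicities.

Fix $p\in\Sigma$ and choose $\Pi$ at random with Gaussian entries. For a ball of radius $s$ at distance at least $\delta$ from $p$, the probability that its image contains $\Pi p$ is $O((s/\delta)^3)$. Since $\mathcal H^3(\Sigma)=0$, almost surely no other point of $\Sigma$ maps to $\Pi p$. By Fubini's theorem there is a $\Pi$ such that, for $\norm\Gamma$-almost every $p$, this holds and $\Pi$ is injective on the tangent plane at $p$. By the area formula, the multiplicities of $\Gamma$ at $p$ and of $\Pi_\#\Gamma$ at $\Pi p$ then agree almost everywhere.
\end{proof}

\subsection{Irreducibility}
Let $I=\{|p|:p\in\Sigma\}$. The next lemma is the only place in this section where irreducibility is used.

\begin{lemma}\label{lem:connected}
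The set $I$ is connected.
\end{lemma}
\begin{proof}
Suppose that $r\notin I$ and that $I$ has points on both sides of $r$. Let $P$ be the spectral projection of $|x|^2$ for $[0,r^2)$, and let $Q=1-P$. In $\mathcal A$, $P$ represents a nonconstant continuous function on $\Sigma$. So $P\ne0,1$ for almost all $n$, and $\norm{[P,x_k]}_\op\to0$.

On the Hilbert space of matrices $W=QWP$, let $\mathsf L_k$ be left multiplication by $Qx_kQ$ and let $\mathsf R_k$ be right multiplication by $Px_kP$. These twelve self-adjoint operators are uniformly bounded, and their commutators tend to $0$ in operator norm. Their joint spectrum in the corresponding ultraproduct consists of pairs $(q,p)$ with $|q|>r>|p|$.

Put $W_k=Qx_kP$ and $\mathsf D=\mathsf L-\mathsf R$. Then $Q[x_k,x_l]P=\mathsf D_kW_l-\mathsf D_lW_k$. The equations $x=Tf$, $T_0f=0$, and $Q|x|^2P=0$ become
\begin{equation}\label{eq:offdiag}
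T(\mathsf D\wedge W)=\frac i\ell W,\qquad T_0(\mathsf D\wedge W)=0,\qquad (\mathsf L+\mathsf R)\cdot W=0.
\end{equation}
For $|q|\ne|p|$ the real linear map
\[
\mathsf S(q,p):w\mapsto\big(T((q-p)\wedge w),\ T_0((q-p)\wedge w),\ (q+p)\cdot w\big)
\]
is injective on $\R^6$. Indeed, by \eqref{eq:lagrange} a vector in its kernel is a multiple of $q-p$, and $(q+p)\cdot(q-p)\ne0$. Therefore $\mathsf S(\mathsf L,\mathsf R)^*\mathsf S(\mathsf L,\mathsf R)$ is invertible in the ultraproduct, and so is bounded below by a fixed positive constant for almost all $n$. By \eqref{eq:offdiag}, $W=0$ for almost all $n$. This contradicts irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:current}, $\Gamma$ is tangent to the spheres centered at $0$. So its restriction $\Gamma_J$ to $\{|p|\in J\}$ is a cycle for every open interval $J\subset(r,\infty)$, $r>0$. It is integral by Lemma \ref{lem:integral}. Let $\Omega=\re(dz_1\wedge dz_2\wedge dz_3)$, so that $d(\iota_p\Omega)=3\Omega$. By Lemma \ref{lem:current} and (G3),
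\[
r\,\mathbf M(\Gamma_J)\le\Gamma_J(\iota_p\Omega)\le C\,\mathbf M(\Gamma_J)^{3/2}.
\]
If $J$ meets $I$, then $\Gamma_J\ne0$, so $\mathbf M(\Gamma_J)\ge r^2/C^2$. As $\Gamma$ has finite mass, $I$ contains no open interval. By Lemma \ref{lem:connected}, $I$ is a single point $r_0$, and by \eqref{eq:measures}, $r_0^2=\lim12/(n^3\kappa)>0$.

Let $\Lambda$ be the image of $\Gamma$ under dilation by $1/r_0$. By Lemma \ref{lem:current}, the cone over $\Lambda$ is special Lagrangian, $\operatorname{supp}\Lambda=\Sigma/r_0$, and the normalized mass measure of $\Lambda$ is the image of $\mu$. Its mass is $4\pi/r_0$, so $\Theta=1/r_0$. The asserted limits hold along the ultrafilter by the definitions of $\Sigma$ and $\mu$. Countably many of them imply the rest, so they also hold along a subsequence.
\end{proof}

\section{Rigidity and the proof of Theorems \ref{thm:C} and \ref{thm:A}}\label{sec:rigid}
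Keep the notation of Section \ref{sec:limit}, and suppose that $\Theta=1$, so that $\Sigma\subset S^5$. Let $\mathcal E$ be the real span of $X_1,\dots,X_6$. The aim is to show that $\dim\mathcal E=3$. Theorem \ref{thm:B} does not detect elements of $\mathcal E$ that vanish in the limit, and the following lemma controls them after normalization.

\begin{lemma}\label{lem:heat}
If $B_n\in\mathcal E$ and $\norm{B_n}_\op=1$, then $\lim\norm{B_n}_2^2\ge1/3$.
\end{lemma}
\begin{proof}
It can be assumed that $1$ is an eigenvalue of $B=B_n$. Since $\Delta B=2B$,
\begin{equation}\label{eq:Bcomm}
\norm{[x_k,B]}_\op\le\ell^{-1}\norm{[X_k,B]}\le\ell^{-1}\sqrt{2n}\to0.
\end{equation}
So $B$ commutes with $x$ in $\mathcal A$, and their joint spectrum contains a point $(v,1)$ with $v\in\Sigma$. As $|v|=1$, there are unit vectors $\psi$ with $\ip{B\psi,\psi}\to1$ and $\ip{x_v\psi,\psi}\to1$.

Let $\sigma(t)=e^{-t\Delta/2}(\psi\psi^*)$. Each $e^{-t\ad(X_k)^2/2}$ is an average of unitary conjugations, so by the Lie product formula $\sigma(t)$ is nonnegative and has trace $1$. Let $p_1\ge\dots\ge p_n$ be its eigenvalues, and let $P_k$ project on the first $k$ eigenvectors. Put
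\[
S_k=p_1+\dots+p_k,\qquad g_k=p_k-p_{k+1},\qquad \rho_k=k(n-k)/2.
\]
By Rellich's theorem the eigenvectors can be chosen analytic in $t$ off a discrete set. There $\dot S_k=-\frac12\tr(P_k\Delta\sigma)$, so \eqref{eq:keymatrix} gives $\dot S_k\le-g_k\tr P_kX_v$. By Theorem \ref{thm:D} and Ky Fan's principle, $\tr P_kX_v\le\rho_k$. Hence, for $1\le k<n$,
\begin{equation}\label{eq:Sdot}
\dot S_k=-\rho_kg_k+e_k^+-e_k^-,\qquad e_k^+=g_k(\rho_k-\tr P_kX_v)\ge0,\qquad e_k^-\ge0.
\end{equation}

Put $U=\sum\rho_kg_k$ and $m=\sum g_k\tr P_kX_v$, so that $\sum e_k^+=U-m$. Summation by parts gives $U=\sum_{k<n}S_k-\ell$ and $m=\tr\sigma X_v$. Thus $\dot m=-m$ by \eqref{eq:laplace}, and summing \eqref{eq:Sdot} gives $\frac d{dt}(U-m)=-\sum e_k^-$. The function $U-m$ is nonnegative, and its initial value is $\ell-\ip{X_v\psi,\psi}=o(n)$. Consequently, for fixed $t$,
\begin{equation}\label{eq:errors}
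\int_0^t\sum_k(e_k^++e_k^-)=o(n).
\end{equation}

Let $y_k=1-(k-1)/\ell\in[-1,1]$. Then $\rho_k-\rho_{k-1}=\ell y_k$ and $\rho_k+\rho_{k-1}=\ell(\ell+1)-\ell^2y_k^2$. For a polynomial $h$, summation by parts in \eqref{eq:Sdot} and Taylor's formula give
\[
\frac d{dt}\sum_kp_kh(y_k)=\sum_kp_k(\mathcal Lh)(y_k)+O(n^{-1})\Big(1+\sum_k(e_k^++e_k^-)\Big),\qquad \mathcal Lh=\tfrac12\big((1-y^2)h'\big)'.
\]
Take for $h$ the Legendre polynomial $\mathsf P_d$, and note that $p_1(0)=1$. By \eqref{eq:errors}, $\sum p_k\mathsf P_d(y_k)\to e^{-d(d+1)t/2}$. So, for $t>0$, the measures $\sum p_k\delta_{y_k}$ converge weakly to $K_t(y)\,dy/2$, where
\[
K_t=\sum_{d\ge0}(2d+1)e^{-d(d+1)t/2}\,\mathsf P_d.
\]
Since $p_k$ is monotone in $k$, the step functions with values $np_k$ converge pointwise to $K_t$ on $(-1,1)$. By Scheff\'e's lemma, $\sum_k|p_k-K_t(y_k)/n|\to0$.

Let $B_{kk}$ be the diagonal entries of $B$ in the eigenbasis of $\sigma(t)$. Using $\Delta B=2B$ and $\tr B=0$,
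\[
e^{-t}=\lim\tr\sigma(t)B=\lim\frac1n\sum_k(K_t(y_k)-1)B_{kk}\le\Big(\sum_{d\ge1}(2d+1)e^{-d(d+1)t}\Big)^{1/2}\lim\norm B_2.
\]
Multiplying by $e^t$ and letting $t\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose there are counterexamples for infinitely many $n$, and apply Section \ref{sec:limit} to them. The limit cone has density less than $\Theta_*$, so it is a plane of multiplicity one. Let $v_1,v_2,v_3$ be an orthonormal basis of this plane. The matrices $\phi_a=\sqrt3\,x_{v_a}$ satisfy $\trn\phi_a\phi_b\to\delta_{ab}$.

Suppose that $\dim\mathcal E>3$ for almost all $n$. Choose $\phi_4\in\mathcal E$ orthogonal to $\phi_1,\phi_2,\phi_3$, with $\norm{\phi_4}_2=1$. By Lemma \ref{lem:heat} it is bounded in operator norm, and by \eqref{eq:Bcomm} the four $\phi_a$ commute in $\mathcal A$. By Lemma \ref{lem:heat} again, $\sum t_a\phi_a$ has norm at most $\sqrt3$ in $\mathcal A$ for every unit vector $t\in\R^4$. Their joint spectrum therefore lies in the ball of radius $\sqrt3$, so $\sum\phi_a^2\le3$ in $\mathcal A$. This contradicts $\trn\sum\phi_a^2\to4$.

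Hence $\dim\mathcal E\le3$ for almost all $n$. The $z_b$ are linearly independent, so they span $\mathcal E\otimes\C$. By \eqref{eq:triple} this space is a three-dimensional Lie algebra equal to its derived algebra, so it is isomorphic to $\sll(2,\C)$. It acts irreducibly on $\C^n$ and is therefore principal, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The last assertion is Lemma \ref{lem:universal}. Critical points in a $\tau$-stable principal subalgebra give equality in \eqref{eq:main} by \cite[Lemma 6.2]{Fox}. It remains to show that, for classical $\g$ of large rank, a critical triple $z$ whose squared norm $c(z)$ is at least that of a principal triple is itself principal.

Embed $\g$ in $\sll(n,\C)$ by its defining representation, compatibly with $*$, and compute $c$ in the Frobenius norm. Put $c_n=(n^3-n)/12$. The principal subalgebra is characterized by the Jordan type $(n)$ in types $A$, $B$, $C$, and by $(n-1,1)$ in type $D$ \cite[Chapter 5]{CM}. The hypothesis is thus $c(z)\ge c_n$ in the first three types and $c(z)\ge c_{n-1}$ in type $D$.

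Suppose that such triples are given for $n\to\infty$. By \eqref{eq:triple}, a subspace invariant under $z$ is invariant under $z^*$. So $\C^n$ is an orthogonal sum of irreducible invariant subspaces, on each of which $z$ vanishes or is a critical triple. Let $n-k$ be the largest of their dimensions. By (G4) and Theorem \ref{thm:C}, a summand of sufficiently large dimension $d$ contributes at most $d^3/12$ to $c(z)$. By Lemma \ref{lem:universal}, the remaining summands contribute $O(n)$ in total. Hence $c_{n-1}\le(n-k)^2n/12+O(n)$, and $k=o(n)$.

By Lemma \ref{lem:universal}, the complement of a largest summand contributes at most $2c_k=o(n^3)$. That summand therefore contributes $(1+o(1))(n-k)^3/12$, and it is principal by Theorem \ref{thm:C}. So
\[
c(z)\le c_{n-k}+k^3/6.
\]
Since $c_{d+1}-c_d\ge d^2/4$ and $k=o(n)$, the right side is less than $c_n$ if $k\ge1$, and less than $c_{n-1}$ if $k\ge2$. In types $A$, $B$, $C$ it follows that $k=0$. In type $D$ it follows that $k\le1$, and $k=0$ is impossible, because an irreducible $\sll(2,\C)$-module of even dimension has no nonzero invariant symmetric form. In each case $z$ spans a subalgebra $\sll(2,\C)$ of the principal Jordan type.
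\end{proof}

\section{Complex sectional curvature of symmetric spaces}\label{sec:sym}
Let $\g=\kl\oplus\p$ be the complexified Cartan decomposition of a symmetric space of compact type, and let $\ip{\,,}$ be the invariant Hermitian form extending its metric. Here $\g$ is only semisimple, which does not affect \eqref{eq:EL} or Lemma \ref{lem:identities}. For orthogonal $x,y\in\p$, the complex sectional curvature of the plane they span is $\kappa(x,y)$ \cite[Section 5.4]{Fox}. The complexifications of real planes are the planes stable under $*$.

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $(x,y)$ maximize $\kappa$ on pairs of nonzero elements of $\p$. Both sides of \eqref{eq:EL} lie in $\p$, so these equations hold. They give a critical triple $z\in\p\times\p\times\kl$, and the maximum is $1/c$ with $c=c(z)$. The Cartan form $\omega(a_1,a_2,a_3)=([a_1,a_2],a_3)$ satisfies $\omega(z)=ic$ and
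\begin{equation}\label{eq:comass}
|\omega(a_1,a_2,a_3)|\le c^{-1/2}\norm{a_1}\norm{a_2}\norm{a_3}\qquad\text{on }\p\times\p\times\kl.
\end{equation}
Let $b\in\p\times\p\times\kl$ with $b_i\perp z_i$. For $t\in\C$, $\omega(z+tb)=ic+t^2q(b)+O(|t|^3)$, where
\[
q(b)=\omega(b_1,b_2,z_3)+\omega(b_1,z_2,b_3)+\omega(z_1,b_2,b_3).
\]
The phase of $t$ is arbitrary, so \eqref{eq:comass} gives $|q(b)|\le\frac12\sum\norm{b_i}^2$, as in \cite[Lemma 4.8]{Fox}.

Let $v\in\p$ be orthogonal to $z_1$, and put $\beta=\norm{[z_2,v]}^2+\norm{[z_3,v]}^2$. The triples $b^\pm=(\pm v,[z_3,v]^*,[v,z_2]^*)$ satisfy the orthogonality conditions, because $\omega(v,z_2,z_3)=i\ip{v,z_1}=0$. Since $q(b^+)-q(b^-)=2\beta$, it follows that $2\beta\le\norm v^2+\beta$, so $\beta\le\norm v^2$.

Suppose that $z_1^*\notin\C z_1$, and let $v$ be the component of $z_1^*$ orthogonal to $z_1$. By \eqref{eq:laplace}, $\Delta v=2v$, so $\norm{[z_1,v]}^2+\beta=2\norm v^2$. Hence $\kappa(z_1,v)\ge1/c$, and the maximum is attained on the plane spanned by $z_1$ and $z_1^*$. The same argument applies if $z_2^*\notin\C z_2$. In the remaining case the plane spanned by $z_1$ and $z_2$ is itself stable under $*$.
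\end{proof}

\end{document}
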